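\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\ENDproof}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\begin{document}

\title{$3$-flow-critical graphs with few vertices of degree three or five are nearly $4$-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em $3$-flow-critical} if it has no nowhere-zero $3$-flow and acquires one when any edge is contracted. Such graphs can have $3n-8$ edges, where $n$ is the number of vertices. Li, Ma, Shi, Wang and Wu conjectured that they have fewer than $\frac52n+n_3$ edges, where $n_i$ counts the vertices of degree $i$; this would imply Tutte's $3$-flow conjecture. We prove that every $3$-flow-critical graph $G$ satisfies
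$$|E(G)|\le 2n+O(k\log k),\qquad k=n_3+n_5,$$
and that all but $O(k\log k)$ of its vertices have degree four. Up to the logarithm, this gives for arbitrary graphs a flow counterpart of a theorem of Dvo\v{r}\'ak, Kr\'al' and Thomas on $4$-critical graphs on surfaces. We also prove $|E(G)|\le 3n-n_4-5$. Hence the density conjecture holds when $n_3+n_5\le cn/\log n$ and when $n_3+n_4\ge n/2-4$. The main tool is an extension theorem for prescribed orientations of an edge cut of size $t$, with a threshold $t\log t$ that is sharp up to a constant factor. The extremal example also shows that the conjectured inequality is false for $Z_3$-reduced graphs, the class through which the earlier general upper bounds were proved.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted. Logarithms are to base $2$. We write $V_i$ for the set of vertices of degree $i$, and $n_i=|V_i|$. For a vertex set $X$, let $\partial X$ be the set of edges with exactly one end in $X$, let $d(X)=|\partial X|$, and let $e(X)$ be the number of edges with both ends in $X$.

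A vertex of an oriented graph is {\em balanced} if its out-degree and in-degree are congruent modulo $3$. An orientation in which all vertices are balanced is a {\em modulo $3$-orientation}. By a classical result of Tutte, a graph has a nowhere-zero $3$-flow exactly when it has a modulo $3$-orientation. Tutte's $3$-flow conjecture predicts such a flow in every $4$-edge-connected graph. Kochol \cite{Kochol} reduced the conjecture to $5$-edge-connected graphs, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} proved it for $6$-edge-connected graphs.

Li, Ma, Shi, Wang and Wu \cite{LMSWW} began the study of the minimal obstructions. A connected bridgeless graph $G$ is {\em $3$-flow-critical} if $G$ has no nowhere-zero $3$-flow, while $G/e$ has one for every edge $e$. They proved that such a graph has between $\frac{8n-2}{5}$ and $4n-10$ edges. Dvo\v{r}\'ak and Norin \cite{DN} later showed that the least possible density is asymptotically $\frac53$. Upper bounds for graphs of bounded genus are due to Dvo\v{r}\'ak and Mohar \cite{DM}. Recently Jafari \cite{Jafari} lowered the general upper bound to $3n-7$ for $n\ge5$.

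The coefficient $3$ is optimal: adding to $K_{3,n-3}$ an edge inside its part of size three gives a $3$-flow-critical graph $K_{3,n-3}^+$ with $3n-8$ edges \cite{LMSWW}. To go below $3n$, as a density approach to Tutte's conjecture must, one has to take the small degrees into account.

\begin{conjecture}\label{conj} {\em (Li, Ma, Shi, Wang and Wu \cite{LMSWW})}
Every $3$-flow-critical graph $G$ on $n$ vertices satisfies $|E(G)|<\frac52n+n_3$.
\end{conjecture}

Conjecture \ref{conj} implies Tutte's $3$-flow conjecture. As evidence, it was shown in \cite{LMSWW} that $|E(G)|<\frac52n+9n_{\le8}$, where $n_{\le 8}$ counts the vertices of degree at most $8$. Neither this inequality nor Jafari's bound excludes a $3$-flow-critical graph in which all but a bounded number of vertices have degree six. Our main result shows that the excess over degree four is controlled by the vertices of degree three and five alone.

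\begin{theorem}\label{main}
Let $G$ be a $3$-flow-critical graph on $n$ vertices, and let $k=n_3+n_5$. Then $k\ge1$ and the following hold.

(i) $|E(G)|\le 3n-n_4-5$. Equivalently, $\sum_{d(v)\ge7}(d(v)-6)\le 3n_3+n_5-10$.

(ii) $n_6\le 15000\,k\log(5k)$.

(iii) $|E(G)|\le 2n+16000\,k\log(5k)$.
\end{theorem}

We have not tried to optimize the constants in (ii) and (iii). Both $n_3$ and $n_5$ are needed in (iii), and the error term cannot be sublinear in $k$. Indeed, $K_{3,n-3}^+$ has $n_5=0$ for large $n$, while the $2$-sums of copies of $K_4$ described in \cite{LMSWW} have $n_3=4$ and $\frac52n-4$ edges. The number $n_4$ is not bounded by any function of $k$, as the duals of the graphs with quadrangulated patches in \cite{BDKLY} show.

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for every $3$-flow-critical graph with $n_3+n_5\le 10^{-5}n/\log n$, and for every one with $n_3+n_4\ge n/2-4$.
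\end{corollary}

Conjecture \ref{conj} in full, and with it Tutte's conjecture, remains open. In particular, our method does not bound the number of vertices of degree five.

The model for Theorem \ref{main} is a theorem of Dvo\v{r}\'ak, Kr\'al' and Thomas \cite{DKT}. For a $4$-critical graph on a surface, it bounds the sum of $|f|-4$ over all faces $f$ by a linear function of the genus, the number of triangles and the number of non-facial $4$-cycles. By duality, this controls the degrees in planar $3$-flow-critical graphs. Theorem \ref{main} needs no embedding, at the price of a logarithmic factor and the term $n_5$.

We derive Theorem \ref{main} from results on extending partial orientations. Call an orientation of $\partial X$ {\em consistent} if the number of edges leaving $X$ is congruent modulo $3$ to the number entering $X$.

\begin{definition}
A nonempty vertex set $X$ of a graph $G$ is {\em flexible} if every consistent orientation of $\partial X$ extends to the edges of $G[X]$ so that all vertices of $X$ are balanced.
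\end{definition}

\begin{theorem}\label{canvas}
Let $X$ be a vertex set with $d(X)=t$ in which every vertex has degree $4$ or at least $6$, and some vertex has degree at least $6$. Suppose that no flexible subset of $X$ contains both ends of an edge. Then $t\ge6$, and $X$ has at most $3000\,t\log t$ vertices of degree $6$. Moreover, the sum of $d(v)-6$ over the vertices $v\in X$ of degree at least $7$ is at most $t-6$.
\end{theorem}

The closest earlier work is that of \'Arnad\'ottir, Dvo\v{r}\'ak, Lidick\'y, Moore, Smith-Roberge and \v{S}\'amal \cite{ADLMSS}. They studied minimal graphs to which some orientation of $t$ prescribed edges fails to extend (``flow-critical tame canvases''), allowing arbitrary boundary values at the vertices. They bounded the maximum degree and conjectured that the sum of the degrees other than four is bounded by a function of $t$. When the boundary values away from the prescribed vertex are zero, Theorem \ref{canvas} gives the bound $O(t\log t)$.

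The logarithm in Theorem \ref{canvas} is necessary. The examples are also $Z_3$-reduced, a notion recalled in Section 2.

\begin{theorem}\label{butterfly}
Let $h\ge1$.

(i) There is a graph with a set $X$ of vertices of degree $6$ such that $t=d(X)=6\cdot3^h$, $|X|=\frac t6\log_3\frac t2$, and no subset of $X$ with at least two vertices is flexible.

(ii) There is a $Z_3$-reduced graph on $n=(h+1)3^h$ vertices in which $\frac{2n}{h+1}$ vertices have degree $3$ and all others have degree $6$. For $h\ge9$ it has at least $\frac52n+n_3$ edges.
\end{theorem}

The general upper bounds of \cite{LMSWW} and \cite{Jafari} rest on the fact that $3$-flow-critical graphs are $Z_3$-reduced. By Theorem \ref{butterfly}(ii), this fact alone cannot give Conjecture \ref{conj}, nor any bound $\alpha n+Cn_{\le5}$ with $\alpha<3$. We do not know whether the logarithm can be removed from Theorem \ref{main} by a stronger use of criticality.

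Section 2 collects the properties of flexible sets that we need. Section 3 proves a sufficient condition for flexibility and deduces Theorems \ref{canvas} and \ref{main} and Corollary \ref{cor}. Section 4 contains the construction for Theorem \ref{butterfly}.

\section{Properties of flexible sets}

For $\beta:V(G)\to Z_3$, a {\em $\beta$-orientation} of $G$ is an orientation with $d^+(v)-d^-(v)\equiv\beta(v)\pmod 3$ for all $v$. The graph $G$ is {\em $Z_3$-connected} if it has a $\beta$-orientation whenever the values of $\beta$ sum to zero. It is {\em $Z_3$-reduced} if no subgraph on two or more vertices is $Z_3$-connected. Two parallel edges form a $Z_3$-connected graph, and adding edges preserves $Z_3$-connectivity.

For $A\subseteq V(G)$, the graph $G/A$ is obtained by identifying the vertices of $A$ and deleting the loops. If $A\subseteq X$, then $X/A$ is the image of $X$ in $G/A$. The first lemma is the analogue for flexible sets of the usual contraction rules for $Z_3$-connected subgraphs (see \cite{Lai}).

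\begin{lemma}\label{basic}
Let $A\subseteq X\subseteq V(G)$.

(i) If $G[X]$ is $Z_3$-connected, then $X$ is flexible.

(ii) If $A$ is flexible in $G$ and $X/A$ is flexible in $G/A$, then $X$ is flexible in $G$.

(iii) If $G$ is $3$-flow-critical, then no flexible set contains both ends of an edge.
\end{lemma}

\begin{proof}
(i) A consistent orientation of $\partial X$ leaves demands on the vertices of $X$ that sum to zero in $Z_3$, and $G[X]$ can meet them.

(ii) First extend the given orientation in $G/A$. The vertex representing $A$ is balanced, so $\partial A$ is oriented consistently. Now extend to $G[A]$.

(iii) Suppose that a flexible set $X$ contains both ends of $e$. Since $G/X$ arises from $G/e$ by identifying vertices, it has a modulo $3$-orientation. This extends to $G$, a contradiction.
\end{proof}

\begin{lemma}\label{one}
Let $v\in X$, and suppose that every other vertex of $X$ has even degree. If $d(A)\ge d(X)$ whenever $v\in A\subseteq X$, then $X$ is flexible.
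\end{lemma}

\begin{proof}
By Menger's theorem there are $d(X)$ edge-disjoint paths ending at $v$, each of which starts with an edge of $\partial X$ and then stays in $G[X]$. Given a consistent orientation of $\partial X$, make each path a directed path agreeing with its first edge. The unused edges of $G[X]$ have even degree at every vertex other than $v$, and therefore also at $v$. Give them an Eulerian orientation. All vertices of $X-v$ are now balanced, and consistency shows that $v$ is balanced too.
\end{proof}

Let $|X|\ge2$, and let $u\in X$ have even degree. To {\em split $u$ within $X$}, we partition the edges at $u$ into pairs so that no pair consists of two edges of $\partial X$. We then replace each pair $ux,uy$ by an edge $xy$, discarding it if $x=y$, and delete $u$. Such a partition exists if at most half of the edges at $u$ lie in $\partial X$.

\begin{lemma}\label{split}
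Let $G'$ be obtained from $G$ by splitting $u$ within $X$, and let $d'$ denote cut sizes in $G'$.

(i) We have $d'(X-u)=d(X)$. If $X-u$ is flexible in $G'$, then $X$ is flexible in $G$.

(ii) For each $A\subseteq X-u$, either $d'(A)\ge d(A)-2$ or $d'(A)\ge d(A+u)-d(u)+4$.
\end{lemma}

\begin{proof}
(i) The edges of $\partial X$ correspond bijectively to the edges of $\partial(X-u)$ in $G'$. Transfer a consistent orientation to $G'$ and extend it there. Then replace each new arc $x\to y$ by $x\to u\to y$, and orient each discarded pair as a directed $2$-cycle.

(ii) Let $p$ be the number of pairs whose two edges both join $u$ to $A$. Then $d'(A)=d(A)-2p$. If $p\ge2$, then $d(A+u)\le d(A)+d(u)-4p\le d'(A)+d(u)-4$.
\end{proof}

We use two further results.

\begin{theorem}\label{jafari} {\em (Jafari \cite[Theorem 14]{Jafari})}
Every $Z_3$-reduced graph is simple, and it has at most $3n-6$ edges if it has $n\ge3$ vertices.
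\end{theorem}

In particular, a $Z_3$-reduced graph on $n\ge2$ vertices has at most $3n-5$ edges. The second result is a special case of the Moore bound for irregular graphs.

\begin{theorem}\label{moore} {\em (Alon, Hoory and Linial \cite{AHL})}
A simple graph with $n\ge1$ vertices and at least $\frac32n$ edges has a cycle of length at most $2\log n$.
\end{theorem}

\section{Upper bounds and flexible sets}

The proof is a potential argument, in the tradition of Kostochka and Yancey \cite{KY} and of \cite{LMSWW}. Weights on the degrees play the role of the face weights in \cite{DKT}. The idea is as follows. Splitting a vertex of degree six removes one vertex and three edges, so it leaves $3|V|-|E|$ unchanged. Splitting all but two vertices of a cycle creates a pair of parallel edges, and contracting this pair lowers $3|V|-|E|$ by one. If the cycle has logarithmic length, this gain pays for a small positive weight on every vertex of degree six. A convex term in the weights of the larger degrees will force such a cycle to exist.

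We work with two weight functions $w$ on the nonnegative integers. The {\em linear weight} is $w(d)=d-6$. For the {\em logarithmic weight}, fix an integer $T\ge16$, put $L=\log T$ and $\varepsilon=\frac1{224L}$, and define
$$w(d)=d-6\ \ (d\le5),\qquad w(6)=\varepsilon,\qquad w(6+x)=x+\frac{x\log\min\{x,T\}}{8L}\ \ (x\ge1).$$

\begin{lemma}\label{weights}
Both weight functions have the following properties.

(i) The function $w$ is strictly increasing, and $w(d)-w(d-2)\le\frac52$ for $d\ge2$.

(ii) If $r\ge2$, then $w(d_1+\dots+d_r)>3+w(d_1)+\dots+w(d_r)$. For the logarithmic weight we assume here that all $d_i\ge6$.
\end{lemma}

\begin{proof}
Both statements are clear for the linear weight. For the logarithmic weight, put $g(0)=0$ and $g(x)=w(6+x)$ for $x\ge1$. Then
$$1\le g(x+1)-g(x)\le1+\frac{L+2}{8L}\le\frac54 .$$
Also $w(6)-w(5)=1+\varepsilon$ and $w(7)-w(6)=1-\varepsilon$. This gives (i). Since $g(x)/x$ is nondecreasing, $g$ is superadditive. Hence
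$$w\Big(\sum d_i\Big)\ge\sum g(d_i-6)+6(r-1)\ge\sum w(d_i)-r\varepsilon+6(r-1),$$
which gives (ii).
\end{proof}

Fix one of the two weight functions.

\begin{definition}
A pair $(X,M)$ with $\emptyset\ne M\subseteq X\subseteq V(G)$ is {\em admissible} if every vertex of $X\setminus M$ has degree $0$, $2$ or $4$. For the logarithmic weight we require in addition that every vertex of $M$ has degree at least $6$ and that $\sum_{v\in M}d(v)\le T$. The vertices of $M$ are {\em marked}. The {\em potential} of a set $A\subseteq X$ meeting $M$ is
$$\rho(A)=w(d(A))-\sum_{v\in A\cap M}w(d(v)).$$
\end{definition}

A single marked vertex has potential $0$. If $A\subseteq X$ meets $M$, then $(A,A\cap M)$ is admissible. Whenever we contract such a set $A$, we mark the new vertex. Sets disjoint from $A$ keep their potential, and
\begin{equation}\label{additive}
\rho(B/A)=\rho(B)-\rho(A)\qquad\text{for }A\subseteq B\subseteq X.
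\end{equation}
We shall only contract sets with $0\le\rho(A)$ that satisfy one of the following conditions:
\begin{center}
$A\subseteq M$;\qquad $|A\cap M|=1$ and $\rho(A)=0$;\qquad $|A\cap M|\ge2$ and $\rho(A)\le3$.
\end{center}
In each case the contracted pair is admissible. This needs checking only for the logarithmic weight. There $\rho(A)\ge0$ gives $d(A)\ge6$, and $d(A)\le\sum_{v\in A\cap M}d(v)$ holds trivially in the first two cases and by Lemma \ref{weights} in the third.

The following theorem is the core of the paper.

\begin{theorem}\label{core}
Let $(X,M)$ be an admissible pair such that

(a) $\rho(A)\ge0$ for every $A\subseteq X$ with $\emptyset\ne A\cap M\ne M$;

(b) $d(A)\ge d(X)$ whenever $M\subseteq A\subseteq X$;

(c) $\rho(X)\le3$.

\noindent Then $X$ is flexible.
\end{theorem}

\begin{proof}
Take a counterexample with $|X|$ as small as possible, over all graphs $G$. By Lemma \ref{one}, $|M|\ge2$. Since unmarked vertices have even degree, the parity of $d(A)$ depends only on $A\cap M$, for $A\subseteq X$.

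\begin{claim}\label{slack}
Let $A\subseteq X$.

(i) If $A\cap M=\{v\}$ and $|A|\ge2$, then $d(A)\ge d(v)+2$.

(ii) If $2\le|A\cap M|<|M|$, then $\rho(A)>3$.

(iii) If $M\subseteq A\ne X$, then $d(A)\ge d(X)+2$.
\end{claim}

\begin{proof}
(i) Otherwise (a) and parity give $d(A)=d(v)$, so $\rho(A)=0$. By (a) and Lemma \ref{one}, $A$ is flexible. By (\ref{additive}), the set $X/A$ satisfies (a)--(c), so it is flexible by minimality. Then $X$ is flexible by Lemma \ref{basic}(ii), a contradiction.

(ii) Among the sets with $2\le|A\cap M|<|M|$, choose $A$ with $\rho(A)$ least, and suppose that $\rho(A)\le3$. The pair $(A,A\cap M)$ satisfies (a) and (c). It satisfies (b) by the choice of $A$, since $w$ is strictly increasing. So $A$ is flexible by minimality.

Now consider $X/A$. For $A\subseteq B\subseteq X$ with $B\cap M\ne M$, we have $\rho(B/A)=\rho(B)-\rho(A)\ge0$. Thus (a) holds for $X/A$. Condition (b) is inherited, and $\rho(X/A)\le\rho(X)\le3$. Hence $X/A$ is flexible, and so is $X$, a contradiction.

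(iii) Otherwise (b) and parity give $d(A)=d(X)$. Then $(A,M)$ satisfies (a)--(c), so $A$ is flexible. The set $X/A$ is flexible by (b) and Lemma \ref{one}. Again $X$ is flexible, a contradiction.
\end{proof}

\begin{claim}\label{marked}
$X=M$.
\end{claim}

\begin{proof}
Suppose that $u\in X\setminus M$. Since $d(X-u)\ge d(X)$ by (b), at most half of the edges at $u$ lie in $\partial X$. Split $u$ within $X$, and use primes for the new graph. If two edges joined $u$ to some $v\in M$, then $d(\{u,v\})\le d(v)$, contrary to Claim \ref{slack}(i). So the marked vertices keep their degrees, and $(X-u,M)$ is admissible in $G'$. Moreover $\rho'(X-u)=\rho(X)\le3$.

Let $A\subseteq X-u$ meet $M$. As $d(u)\le4$, Lemma \ref{split}(ii) gives
$$d'(A)\ge\min\{d(A)-2,\ d(A+u)\}.$$
We apply Claim \ref{slack} to $A$ and, where relevant, to $A+u$. If $A\cap M=\{v\}$, then $d'(A)\ge d(v)$; for $A=\{v\}$ this holds because $d(v)$ is unchanged. If $2\le|A\cap M|<|M|$, then $\rho'(A)>3-\frac52$ by Lemma \ref{weights}(i). If $M\subseteq A$, then $d'(A)\ge d(X)=d'(X-u)$, using also (b) for $A+u$. So $(X-u,M)$ satisfies (a)--(c). By minimality and Lemma \ref{split}(i), $X$ is flexible, a contradiction.
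\end{proof}

From now on all vertices of the sets under consideration are marked, so (b) is vacuous. A subset $A$ of a set $Y$ is called {\em nontrivial} if $2\le|A|<|Y|$.

\begin{claim}\label{gain}
Let $(Y,Y)$ be an admissible pair in any graph, with $|Y|\le|X|$, and let $\gamma\ge0$. Suppose that $\rho(Y)\le3+\gamma$ and that $\rho(A)\ge\gamma$ for all nontrivial $A\subset Y$. If some nontrivial subset of $Y$ is flexible, then $Y$ is flexible.
\end{claim}

\begin{proof}
Let $A$ be an inclusion-maximal flexible nontrivial subset of $Y$. Suppose that $\rho(B)<\rho(A)$ for some $B$ with $A\subseteq B\subsetneq Y$, and take $B$ inclusion-minimal. By (\ref{additive}), $B/A$ has negative potential and all its nonempty proper subsets have nonnegative potential. So $B/A$ is flexible by the minimality of $|X|$. Then $B$ is flexible, contrary to the choice of $A$.

Thus all nonempty proper subsets of $Y/A$ have nonnegative potential, and $\rho(Y/A)=\rho(Y)-\rho(A)\le3$. Since $|Y/A|<|X|$, the set $Y/A$ is flexible. Hence $Y$ is flexible.
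\end{proof}

By Claim \ref{gain} with $\gamma=0$, no subset of $X$ with at least two vertices is flexible. By Lemma \ref{basic}(i), $G[X]$ is $Z_3$-reduced. Put
$$\Delta=6(|X|-1)-2e(X)=d(X)-6-\sum_{v\in X}(d(v)-6).$$
Theorem \ref{jafari} shows that $G[X]$ is simple and $\Delta\ge4$. For the linear weight we have $\rho(X)=\Delta$, which contradicts (c) and finishes the proof in that case. In the remainder, $w$ is the logarithmic weight.

Let $S$ be the set of vertices of degree $6$ in $X$, and let $N=|S|$.

\begin{claim}\label{cycle}
We have $N\ge224L$. Moreover, $G[S]$ has an induced cycle of length at most $2L$ in which each vertex is incident with at most two edges of $\partial X$.
\end{claim}

\begin{proof}
Let $H=X\setminus S$, and put $x_v=d(v)-6\ge1$ for $v\in H$. If $H\ne\emptyset$, let $v_0$ be a vertex of largest degree in $H$. If $H=\emptyset$, all terms involving $v_0$ below are read as zero. Put
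$$R=\sum_{v\in H-v_0}x_v,\qquad y=d(X)-6=\Delta+\sum_{v\in H}x_v .$$
Then $4\le y\le T$, and $x_v\le y/2$ for $v\in H-v_0$. Therefore
$$y\log y-\sum_{v\in H}x_v\log x_v\ \ge\ \sum_{v\in H}x_v\log\frac{y}{x_v}\ \ge\ R .$$
It follows that $3\ge\rho(X)\ge\Delta+\frac{R}{8L}-\varepsilon N$. Since $\Delta-3\ge\Delta/4$, we obtain
$$N\ge56L\Delta+28R .$$
In particular $N\ge224L$, and the number $q=7(\Delta+R)$ satisfies $q\le N/4$.

Let $a$ be the number of edges between $v_0$ and $S$. At most $7R$ edges meet $H-v_0$, and $e(X)=3|X|-3-\Delta/2$. So
\begin{equation}\label{dense}
e(S)\ge3N-a-q .
\end{equation}
Let $S_1$ consist of the vertices of $S$ incident with at least three edges of $\partial X$, and let $S_0=S\setminus S_1$. Write $a=a_0+a_1$, where $a_j$ counts the edges from $v_0$ to $S_j$. As $G[X]$ is simple, $a_j\le|S_j|$.

Summing degrees over $S$ gives $2e(S)\le6N-3|S_1|-a$. With (\ref{dense}) this yields $3|S_1|\le a+2q\le\frac32N$, so $|S_0|\ge N/2$. At most $3|S_1|-a_1$ edges of $G[S]$ meet $S_1$. By (\ref{dense}) again,
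$$e(S_0)\ge3|S_0|-a_0-q\ge2|S_0|-\frac N4\ge\frac32|S_0| .$$
By Theorem \ref{moore}, a shortest cycle of $G[S_0]$ has length at most $2\log|S_0|\le2L$. This cycle is induced.
\end{proof}

Let $v_1v_2\dots v_\ell v_1$ be the cycle from Claim \ref{cycle}. Starting with $G_0=G$ and $X_0=X$, we split $v_1,v_2,\dots,v_{\ell-2}$ in turn. At step $i$ we split $v_i$ within $X_{i-1}$, pairing the edges $v_iv_{i+1}$ and $v_iv_\ell$ of the current cycle with each other. This gives a graph $G_i$ and the set $X_i=X_{i-1}-v_i$. The other four edges at $v_i$ do not go to the cycle, and at most two of them lie in $\partial X_{i-1}$, so they can be paired as required. Pairing them creates no chord and no new boundary edge at a vertex of the cycle, so the next step is again possible. Write $d_i$ and $\rho_i$ for cut sizes and potentials in $G_i$.

Call stage $i$ {\em good} if $G_i[X_i]$ is simple and $\rho_i(A)>3$ for every nontrivial $A\subset X_i$. Stage $0$ is good by Claim \ref{slack}(ii). Stage $\ell-2$ is not good, because $v_{\ell-1}$ and $v_\ell$ are then joined by two edges. Let $i$ be the first stage that is not good.

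All earlier stages are simple, so no pair has been discarded, and the vertices of $X_i$ have their original degrees. Thus $(X_i,X_i)$ is admissible. Since $d_i(X_i)=d(X)$,
$$\rho_i(X_i)=\rho(X)+i\varepsilon\le3+2L\varepsilon<3+\tfrac12 .$$
Let $A$ be a nontrivial subset of $X_i$. Both $A$ and $A+v_i$ are nontrivial subsets of $X_{i-1}$. By Lemma \ref{split}(ii), $d_i(A)\ge\min\{d_{i-1}(A),d_{i-1}(A+v_i)\}-2$. Hence
$$\rho_i(A)\ge\min\{\rho_{i-1}(A),\rho_{i-1}(A+v_i)\}-\tfrac52>\tfrac12 .$$

Finally, $X_i$ has a flexible nontrivial subset. If $G_i[X_i]$ has parallel edges, their two ends form one, as $|X_i|\ge N-\ell>2$. Otherwise some nontrivial $A$ has $\rho_i(A)\le3$. All nonempty subsets of $A$ have nonnegative potential, so $A$ is flexible by the minimality of $|X|$.

Claim \ref{gain} with $\gamma=\frac12$ now shows that $X_i$ is flexible in $G_i$. By Lemma \ref{split}(i), $X$ is flexible in $G$. This contradiction proves Theorem \ref{core}.
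\end{proof}

\begin{corollary}\label{nonneg}
Let $(X,M)$ be admissible, and suppose that no flexible subset of $X$ contains both ends of an edge. Then $\rho(A)\ge0$ for every $A\subseteq X$ meeting $M$.
\end{corollary}

\begin{proof}
Otherwise let $A$ be an inclusion-minimal set meeting $M$ with $\rho(A)<0$. Then $(A,A\cap M)$ satisfies (a)--(c), so $A$ is flexible and therefore $e(A)=0$. This gives $d(A)\ge\sum_{v\in A\cap M}d(v)$, and Lemma \ref{weights} yields $\rho(A)\ge0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{canvas}.}
Let $M$ be the set of vertices of degree at least $6$ in $X$, and let $N$ of them have degree exactly $6$. Corollary \ref{nonneg} with the linear weight gives $\sum_{v\in M}(d(v)-6)\le t-6$. In particular $t\ge6$, and the degrees larger than $6$ sum to at most $7t$.

Now use the logarithmic weight with $T=\max\{16,\sum_{v\in M}d(v)\}$. Corollary \ref{nonneg} gives $\varepsilon N\le w(t)\le\frac98t$, that is,
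$$N\le252\,tL .$$
If $T>16$, then $T\le7t+6N\le1514\,tL\le1514\,t\sqrt T$, and so $L\le2\log(1514\,t)\le11\log t$. The bound $L\le 11\log t$ also holds if $T=16$. Hence $N\le3000\,t\log t$.
\ENDproof

\noindent{\bf Proof of Theorem \ref{main}.}
The graph $G$ is $3$-edge-connected \cite{LMSWW}, so its minimum degree is at least $3$. By Lemma \ref{basic}(iii), no flexible set contains both ends of an edge.

(i) Use the linear weight with $X=V(G)$ and $M=V(G)\setminus V_4$. The set $M$ is nonempty because $G$ is not Eulerian. Condition (a) of Theorem \ref{core} holds by Corollary \ref{nonneg}, and (b) holds because $d(X)=0$. Since $X$ is not flexible, (c) must fail. Thus
$$\rho(X)=-6-\sum_{v\in M}(d(v)-6)=6n-2n_4-2|E(G)|-6$$
is an even integer greater than $3$. This proves both forms of (i), and the second form shows that $k\ge1$.

(ii) If $n_6>0$, apply Theorem \ref{canvas} to $X=V(G)\setminus(V_3\cup V_5)$, for which $d(X)\le5k$.

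(iii) We have $d-4\le3(d-6)$ for $d\ge7$. So (i) gives
$$2|E(G)|-4n=-n_3+n_5+2n_6+\sum_{d(v)\ge7}(d(v)-4)\le8n_3+4n_5+2n_6 .$$
Hence $|E(G)|\le2n+4k+n_6$, and (ii) completes the proof.
\ENDproof

\noindent{\bf Proof of Corollary \ref{cor}.}
If $k\le10^{-5}n/\log n$, then $16000\,k\log(5k)<n/2$, and Theorem \ref{main}(iii) applies. If $n_3+n_4\ge n/2-4$, then $3n-n_4-5<\frac52n+n_3$, and Theorem \ref{main}(i) applies.
\ENDproof

\section{Construction of dense $Z_3$-reduced graphs}

The construction uses the ternary butterfly network $B_h$. Its vertices are the pairs $(i,x)$ with $0\le i\le h$ and $x\in Z_3^h$, and we call $i$ the {\em level} of $(i,x)$. For $1\le i\le h$, the vertices $(i-1,x)$ and $(i,y)$ are adjacent when $x_j=y_j$ for all $j\ne i$. Vertices in levels $0$ and $h$ have degree $3$, and all others have degree $6$.

Let $B_h^+$ be obtained from $B_h$ by adding a vertex $z$ and joining it by three parallel edges to each vertex in levels $0$ and $h$.

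\begin{lemma}\label{rigid}
No set $A\subseteq V(B_h)$ with $|A|\ge2$ is flexible in $B_h^+$.
\end{lemma}

\begin{proof}
An orientation of $\partial A$ determines a function $\beta:A\to Z_3$, where $\beta(v)$ is the number of edges of $\partial A$ entering $v$ minus the number leaving $v$. The orientation is consistent if and only if $\sum\beta(v)=0$. It extends as required if and only if $B_h[A]$ has a $\beta$-orientation.

Call $v\in A$ {\em exposed} if it is incident with at least three edges of $\partial A$. The values of $\beta$ at the exposed vertices can be chosen arbitrarily and independently. Let $i$ be the smallest level meeting $A$, let $U$ be the part of $A$ in level $i$, and let $W=A\setminus U$. Every vertex of $U$ is exposed. So is every vertex of $A$ that has no neighbor in $A$ in the next higher level. Orient the edges of $\partial A$ at non-exposed vertices arbitrarily.

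{\em Case 1.} Some $u\in U$ has at most one neighbor in $A$.

Put $\beta(u)=1$ if $u$ has no neighbor in $A$, and $\beta(u)=0$ if it has one. A vertex of largest level in $A-u$ is exposed, and we use it to make $\sum\beta(v)=0$. No orientation of $B_h[A]$ meets the demand at $u$.

{\em Case 2.} Every vertex of $U$ has two or three neighbors in $A$.

Give each vertex $v=(j,x)\in W$ the color $c(v)=x_{i+1}\in Z_3$. The ends of each edge of $B_h[W]$ have the same color, while the neighbors in $A$ of a vertex of $U$ have distinct colors. So at least two colors occur in $W$. A vertex of largest level within its color class is exposed. Hence $W$ contains exposed vertices $p$ and $p'$ with $c(p)\ne c(p')$.

For $u\in U$, put $\beta(u)=0$ if $u$ has three neighbors in $A$, and $\beta(u)=2$ if it has two. Consider any $\beta$-orientation of $B_h[A]$. At a vertex of the first kind, the three edges all leave or all enter. At a vertex of the second kind, both edges leave. We evaluate $\sum_{v\in W}c(v)\beta(v)$ edge by edge. Edges inside $W$ contribute $0$. The edges at a vertex of the first kind contribute $\pm(0+1+2)=0$. The edges at a vertex of the second kind contribute minus the sum of the colors of its two neighbors. Therefore
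$$\sum_{v\in W}c(v)\beta(v)=\kappa$$
for a constant $\kappa\in Z_3$ that depends only on $A$.

Since $c(p)\ne c(p')$, we can choose $\beta(p)$ and $\beta(p')$ so that $\sum_{v\in A}\beta(v)=0$ and $\sum_{v\in W}c(v)\beta(v)\ne\kappa$. This consistent orientation of $\partial A$ does not extend.
\end{proof}

\noindent{\bf Proof of Theorem \ref{butterfly}.}
(i) Take $X=V(B_h)$ in $B_h^+$. Every vertex of $X$ has degree $6$, and $t=d(X)=6\cdot3^h$. Moreover $|X|=(h+1)3^h=\frac t6\log_3\frac t2$. Now apply Lemma \ref{rigid}.

(ii) By Lemmas \ref{rigid} and \ref{basic}(i), $B_h$ is $Z_3$-reduced. It has $n=(h+1)3^h$ vertices, $n_3=2\cdot3^h$ of which have degree $3$, and it has $3h\cdot3^h$ edges. Thus
$$|E(B_h)|-\Big(\frac52n+n_3\Big)=\frac{h-9}{2}\cdot3^h,$$
which is nonnegative for $h\ge9$.
\ENDproof

\end{document}
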